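\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\mm}{\mathsf m}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Nil}{\mathcal N}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title{Identities of Finite Nilpotent Algebras and Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

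\begin{abstract}
By work of Vaughan-Lee and of Freese and McKenzie, a finite nilpotent Mal'cev algebra of finite signature has a finite basis of identities if it is a direct product of algebras of prime power order. Whether this proviso can be dropped is a question that dates from the 1980s. We show that it can be dropped in nilpotency class two and cannot in class three: There is a nilpotent loop of order $36$ with no finite basis. More generally, we prove that a finite nilpotent Mal'cev algebra of finite signature is finitely based whenever its $p$-length is at most one for every prime $p$, and that no weaker condition on the order of the primes along a central series suffices. The positive results rest on two applications of Higman's lemma and on a local-to-global theorem for functions on free nilpotent algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An algebra is \emph{finitely based} if all of its identities follow from finitely many of them. Nilpotent groups \cite{Ly52} and finite groups \cite{OP64} have this property, and it is natural to ask how far these theorems extend to \emph{Mal'cev algebras}, a class that includes groups, rings, loops, and their expansions by further operations. Finiteness alone is not enough, as is shown by a loop of Vaughan-Lee \cite{VL79} and a pointed group of Bryant \cite{Br82}. On the other hand, a theorem of Vaughan-Lee \cite{VL83}, in the form given to it by Freese and McKenzie \cite[Ch.~14]{FM87}, says that a finite nilpotent Mal'cev algebra of finite signature is finitely based if it is a direct product of algebras of prime power order.

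Such a decomposition is automatic for nilpotent groups, but not for nilpotent loops. The question left by \cite{VL83,FM87} is whether it is needed: \emph{Is every finite nilpotent Mal'cev algebra of finite signature, and in particular every finite nilpotent loop, finitely based?} Vaughan-Lee proposed as a test case a loop of order $12$ and class two, which Mayr \cite{Ma24} showed to be finitely based some forty years later. Related methods have been developed by Mayr and Wynne \cite{MW24} and Kompatscher \cite{Ko24} for special families of algebras of class two. We are not aware of an earlier answer to the general question, even in class two.

Here we prove that the answer is yes in class two and no in class three. What separates the two cases is the order in which primes occur along a central series. If for each prime $p$ there is a central series whose $p$-factors are consecutive, then the algebra is finitely based, whatever its class. If instead we prescribe factors belonging to $p$, $q$, $p$ in this order, with $p \ne q$, then there is a counterexample among loops.

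The use of Higman's lemma in the positive part is suggested by the work of Cossu and Tringali \cite{CT23} on factorization in monoids. They use a local finiteness condition to encode factorizations by words over a finite alphabet, compare words through a preorder suited to the problem, and conclude by Higman's lemma \cite{Hi52} that minimal factorizations are finite in number, or that a chain of ideals stops \cite[Theorems 4.11 and 5.8]{CT23}. Two things are needed to make this work for identities. One is a finite alphabet, which the free algebras do not provide, as their size grows with the number of variables. The other is a way to insert a prescribed letter into a word by substituting terms for variables.

\subsection*{Plan of the paper.}
In Sect.~\ref{sec:central} we review central congruences and define the patterns and the $p$-length condition (Definition \ref{def:pattern}). In Sect.~\ref{sec:words} we construct the substitutions that insert letters, and deduce a chain condition for spaces of functions on a finite algebra (Theorem \ref{thm:acc}). The finite alphabet is supplied in Sect.~\ref{sec:local} by a local-to-global theorem (Theorem \ref{thm:local}). In Sect.~\ref{sec:back} we then prove that
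\begin{enumerate*}[label=\textup{(\roman*)}]
\item a finite nilpotent Mal'cev algebra of finite signature whose $p$-length is at most one for all $p$ is finitely based (Theorem \ref{thm:main}),
\item this covers class two and squarefree order (Corollary \ref{cor:class-two}),
\item the variety of such an algebra has finitely many subvarieties (Corollary \ref{cor:cross}), and
\item there are finite nilpotent loops of class three, one of them of order $36$, that are not finitely based (Theorem \ref{thm:loop}).
\end{enumerate*}
These results determine exactly which patterns of primes force a finite basis (Corollary \ref{cor:patterns}). They apply equally to nilpotent algebras in congruence modular varieties, since these have a Mal'cev term \cite[Chs.~6 and 7]{FM87}.

Several ingredients have earlier sources. Higman's lemma was applied to group laws by Cohen \cite{Co67} and to Mal'cev algebras by Aichinger, Mayr, and McKenzie \cite{AMM14}. Lemma \ref{lem:dup} and Proposition \ref{prop:words} are essentially known from \cite{AMM14,AM16,SS17}, and for modules Theorem \ref{thm:acc} follows from the noetherianity theorems of Putman, Sam, and Snowden \cite{PS17,SS17}. Lemma \ref{lem:thin} is a relative form of the degree bounds known for prime power order \cite{FM87,Ai19}, and Lemma \ref{lem:moore} is Moore's partition refinement for automata. The description of a central extension through a space of functions follows \cite{Ma24,Ko24}. Identities involving long products of word values, as in Theorem \ref{thm:loop}, are a familiar source of infinite bases in group theory.

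\section{Algebras and central congruences}\label{sec:central}

All algebras are non-empty and have a finite signature; for undefined terms, see \cite{BS81}. We write $\mathbb N$ for the non-negative integers and $\llb a,b\rrb$ for an interval of integers. A \evid{Mal'cev algebra} is an algebra with a term $\mm$ satisfying $\mm(x,y,y) \approx x \approx \mm(y,y,x)$. Loops, in the signature $(\cdot,\backslash,/,1)$, are Mal'cev algebras.

The \evid{centre} of an algebra $C$ is the set of pairs $(a,b)$ such that
\[
t(a,\mathbf c) = t(a,\mathbf d) \iff t(b,\mathbf c) = t(b,\mathbf d)
\]
for all terms $t$ and tuples $\mathbf c,\mathbf d$. It is a congruence \cite[Sect.~II.13]{BS81}. A congruence is \evid{central} if it lies in the centre, and $C$ is \evid{abelian} if its centre is $C \times C$. We begin with some standard facts \cite[Chs.~5 and 7]{FM87}.

\begin{remarks}\label{rem:central}
Let $\zeta$ be a central congruence of a Mal'cev algebra $C$.

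(1) If $t$ is an $n$-ary term and $(a_i,b_i) \in \zeta$ for all $i$, then
\begin{equation}\label{eq:commute}
t\bigl(\mm(a_1,b_1,c_1),\dots,\mm(a_n,b_n,c_n)\bigr) = \mm\bigl(t(\mathbf a),t(\mathbf b),t(\mathbf c)\bigr)
\quad\text{for all } \mathbf c \in C^n.
\end{equation}

(2) The maps $c \mapsto \mm(a,b,c)$ with $(a,b) \in \zeta$ form an abelian group $L(\zeta)$, which acts freely on $C$ and has the $\zeta$-classes as its orbits. We write $u + c$ for the action and $a - b$ for the element taking $b$ to $a$. Each $n$-ary term $t$ determines a group homomorphism $t^L \colon L(\zeta)^n \to L(\zeta)$ with
\begin{equation}\label{eq:linear}
t(u_1 + c_1,\dots,u_n + c_n) = t^L(\mathbf u) + t(\mathbf c).
\end{equation}
With these as term operations, $L(\zeta)$ is an abelian algebra satisfying all identities of $C$. The orbits of a subgroup closed under all $t^L$, such as $kL(\zeta)$ for $k \in \mathbb N$, are the classes of a central congruence.

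(3) A homomorphism $\sigma \colon C \to C'$ taking $\zeta$ into a central congruence $\zeta'$ induces a group homomorphism $\sigma_* \colon L(\zeta) \to L(\zeta')$ with $\sigma(u + c) = \sigma_*(u) + \sigma(c)$.
\end{remarks}

We denote concatenation of words by $\ast$. A \evid{scattered subword} of a word is the result of deleting some of its letters.

\begin{definition}\label{def:pattern}
(1) Let $\q = q_1 \ast \cdots \ast q_r$ be a word over $\mathbb N$. A Mal'cev algebra $C$ has \evid{pattern} $\q$ if there are congruences $C \times C = \theta_0 \supseteq \cdots \supseteq \theta_r$, with $\theta_r$ the equality relation, such that $\theta_{i-1}/\theta_i$ is central in $C/\theta_i$ and $q_i L(\theta_{i-1}/\theta_i) = 0$ for each $i$. It is \evid{nilpotent} of class at most $c$ if it has pattern $0^{\ast c}$.

(2) Given a prime $p$, we say that $C$ has \evid{$p$-length at most one} if it has a pattern $\q' \ast p^{\ast j} \ast \q''$, where $j \in \mathbb N$ and $\q',\q''$ are possibly empty words of primes other than $p$. If $\q''$ can be taken empty, then $C$ is \evid{$p$-closed}.
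\end{definition}

For loops, this is the usual notion of central nilpotence. The names in (2) are borrowed from finite group theory.

From now on, $\V_0$ is a finitely based variety with a Mal'cev term, in which every binary term is equivalent to a member of a fixed finite set $T$. Every finite Mal'cev algebra lies in such a variety, namely the one defined by its identities in two variables, which is finitely based by a theorem of Birkhoff \cite[Sect.~V.4]{BS81}. We define binary terms by $r_0 := y$ and $r_{k+1} := \mm(x,y,r_k)$, so that $r_k(a,b) = k(a-b) + b$ for every pair $(a,b)$ in the centre.

\begin{lemma}\label{lem:centre}
Let $C \in \V_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A pair $(a,b)$ lies in the centre if and only if \eqref{eq:commute} holds whenever $t$ is a basic operation and $(a_i,b_i) = (s_i(a,b),s_i(b,b))$ with $s_i \in T$, and the same is true with $a$ and $b$ interchanged. In particular, surjective homomorphisms take centres into centres.
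\item If $\zeta$ is generated by a set $E$ of pairs from the centre, then the group $L(\zeta)$ is generated by the elements $s^L(a-b,0) = s(a,b) - s(b,b)$ with $(a,b) \in E$ and $s \in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity is Remark \ref{rem:central}(1). For sufficiency, put $\tau_s(c) := \mm(s(a,b),s(b,b),c)$ for each binary term $s$. Induction on $t$ gives $t(\tau_{s_1}c_1,\dots,\tau_{s_n}c_n) = \tau_{t(s_1,\dots,s_n)}\,t(\mathbf c)$ for all terms $t$. Since $\tau_x(b) = a$ and $\tau_y$ is the identity, we get $t(a,\mathbf c) = \tau_{t(x,y,\dots,y)}\,t(b,\mathbf c)$. This gives one implication in the definition of the centre, and the other is symmetric.

(ii) The maps $u \mapsto s^L(u,0)$ with $s \in T$ are closed under composition, and $t^L(\mathbf u)$ is a sum of images of the $u_i$ under such maps. So the subgroup generated by the given elements is closed under all $t^L$. Its orbits define a congruence between $E$ and $\zeta$, which must be $\zeta$.
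\end{proof}

Given a subvariety $\U$ of $\V_0$, let $\theta_\U(C)$ be the least congruence of $C$ with quotient in $\U$. For $q \in \mathbb N$, let $\U^{[q]}$ be the class of all $C \in \V_0$ such that $\theta_\U(C)$ is central and $qL(\theta_\U(C)) = 0$. A variety is \evid{nilpotent} if its members are nilpotent of bounded class.

\begin{proposition}\label{prop:varieties}
Let $\U$ be a finitely based subvariety of $\V_0$, and let $\V$ be a nilpotent subvariety of $\V_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\U^{[q]}$ is a finitely based variety. Hence the members of $\V_0$ with pattern $\q$ form a finitely based variety $\Nil(\q)$.
\item There are finitely many identities $w \approx w'$ of $\U$ such that, for every $C \in \U^{[0]}$, the elements $w(\mathbf a) - w'(\mathbf a)$ generate $L(\theta_\U(C))$.
\item There are finitely many identities of $\U$ whose instances generate $\theta_\U(C)$ as an \emph{equivalence relation} for every $C \in \V$.
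\item $\V$ is locally finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The congruence $\theta_\U(C)$ is generated by the instances of the identities $t \approx t'$ in a finite basis of $\U$. Thus (ii) follows from Lemma \ref{lem:centre}(ii). Also, $\U^{[q]}$ is defined within $\V_0$ by the equations of Lemma \ref{lem:centre}(i) for the pairs $(t,t')$, together with $r_q(t,t') \approx t'$. This proves (i), as $\Nil(\q \ast q) = \Nil(\q)^{[q]}$.

For (iii), put $\U_0 := \U$ and $\U_{i+1} := \U_i^{[0]}$. This sequence increases, and $\V \subseteq \U_c$ for some $c$. Apply (ii) to $\U_i$ and $C/\theta_{\U_{i+1}}(C)$. It shows that $\theta_{\U_i}(C)$ is the equivalence generated by $\theta_{\U_{i+1}}(C)$ and the instances of finitely many identities $\mm(w,w',y) \approx y$ of $\U_i$. It remains to collect these identities for $i < c$.

For (iv), let $C \in \V$ be finitely generated. By induction on the class, it has a central congruence $\zeta$ of finite index. As the signature is finite, $\zeta$ is finitely generated, and hence so is the group $L(\zeta)$ by Lemma \ref{lem:centre}(ii). This group has finite exponent, because $r_k \approx r_l$ holds in $\V_0$ for some $k < l$. So $C$ is finite.
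\end{proof}

\begin{examples}\label{exa:length}
(1) An algebra with pattern $\q$ has every pattern of which $\q$ is a scattered subword. With Proposition \ref{prop:varieties}(i), this shows that having $p$-length at most one passes to finite direct products within $\V_0$, and from an algebra in $\V_0$ to every member of the variety it generates.

(2) Using the subgroups $kL$ of its factors $L$, any central series of a finite algebra can be refined to one whose factors have prime exponent. So a nilpotent Mal'cev algebra of squarefree or prime power order has $p$-length at most one for all $p$.

(3) The same holds for a finite Mal'cev algebra $A$ of class two. Let $\zeta$ be central with $A/\zeta$ abelian, let $M$ be the group of the full congruence of $A/\zeta$, and put $L := L(\zeta)$. Write $M_p$ for the $p$-part of $M$ and $L_{p'}$ for the complement of the $p$-part of $L$. The chains $M \supseteq M_p \supseteq 0$ and $L \supseteq L_{p'} \supseteq 0$ give a central series whose $p$-factors are consecutive. Note that the series depends on $p$.
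\end{examples}

\section{Words and leading words}\label{sec:words}

In this section and the next, $p$ is a prime and $K$ is an algebraic closure of $\mathbb F_p$. We write $K[X]$ for the vector space with basis $X$ and $K^X$ for the space of functions $X \to K$. A preorder is a \evid{well-preorder} if every infinite sequence has an infinite non-decreasing subsequence. Finite products of well-preorders are well-preorders.

\begin{theorem}[Higman \cite{Hi52}]\label{thm:higman}
The scattered subword relation on the words over a finite alphabet is a well-preorder.
\end{theorem}

A \evid{duplication} inserts into a word a copy of one of its letters, anywhere to the left of that letter. We write $\mathfrak u \sqsubseteq \mathfrak v$ if $\mathfrak v$ arises from $\mathfrak u$ by finitely many duplications.

\begin{lemma}\label{lem:dup}
Over a finite alphabet, $\sqsubseteq$ is a well-preorder.
\end{lemma}

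\begin{proof}
Given a sequence of words, we may assume that all of them involve the same letters. Underline the last occurrence of each letter, and apply Theorem \ref{thm:higman} to the doubled alphabet. If $\mathfrak u$ is a scattered subword of $\mathfrak v$ after underlining, then no underlined letter of $\mathfrak v$ is deleted. So each deleted letter can be restored by duplicating an underlined one.
\end{proof}

\begin{remark}\label{rem:leading}
Let $E_1,E_2,\dots$ be vector spaces with finite, totally ordered bases, and suppose that the disjoint union of the bases carries a well-preorder. For a sequence $M$ of subspaces $M_n \subseteq E_n$, let $\operatorname{in}(M)$ be the set of basis vectors that are the largest one occurring in some non-zero element of some $M_n$. Then the sequences $M$ with $\operatorname{in}(M)$ upward closed satisfy the ascending chain condition (ACC).

Indeed, a chain $M^1 \subsetneq M^2 \subsetneq \cdots$ gives $u_i \in \operatorname{in}(M^{i+1}) \smallsetminus \operatorname{in}(M^i)$ for each $i$, by comparison of dimensions. There are $i < j$ with $u_j$ above $u_i$, and then $u_j \in \operatorname{in}(M^{i+1}) \subseteq \operatorname{in}(M^j)$, a contradiction.
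\end{remark}

\begin{proposition}\label{prop:words}
Let $X$ be a finite set and $Y$ a finite-dimensional $K$-space. The ACC holds for the sequences of subspaces $M_n \subseteq K[X^n] \otimes Y$ that are preserved by the maps $\mathfrak u \otimes y \mapsto (\mathfrak u \circ \pi) \otimes y$, for all $\pi \colon \llb 1,n'\rrb \to \llb 1,n\rrb$.
\end{proposition}

\begin{proof}
The ACC passes to finite direct sums, so let $Y = K$. Order $X$ totally, and compare words of equal length at the rightmost position where they differ. For $j \le i$, the map $X^n \to X^{n+1}$ that inserts a copy of the $i$th letter just before the $j$th is strictly increasing, and it has the form $\mathfrak u \mapsto \mathfrak u \circ \pi$. So $\operatorname{in}(M)$ is closed under duplications, and Lemma \ref{lem:dup} and Remark \ref{rem:leading} apply.
\end{proof}

The second application of Higman's lemma concerns the following objects.

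\begin{definition}
A \evid{clonoid} on a finite algebra $B$ is a sequence of subspaces $D_n \subseteq K^{B^n}$, $n \ge 1$, such that $\varphi(t_1,\dots,t_m) \in D_n$ for all $\varphi \in D_m$ and all $n$-ary term operations $t_i$. Given a congruence $\beta$ of $B$, a function $B^n \to K$ is \evid{$d$-thin} if it is a sum of functions each of which depends on all but at most $d$ of its arguments only modulo $\beta$.
\end{definition}

For the rest of the section, $B \in \V_0$ is finite and $p$-closed. We fix a series with pattern $\q' \ast p^{\ast j}$ as in Definition \ref{def:pattern}, let $\beta = \beta_0 \supseteq \cdots \supseteq \beta_j$ be its last $j+1$ terms, and put $\bar B := B/\beta \in \Nil(\q')$.

\begin{lemma}\label{lem:thin}
For every finitely generated clonoid on $B$, there is $d$ such that all of its members are $d$-thin.
\end{lemma}

\begin{proof}
For $s \in \llb 1,j\rrb$, choose representatives for the orbits of $L_s := L(\beta_{s-1}/\beta_s)$ on $B/\beta_s$. Let $z_s(b) \in L_s$ be the difference between $b/\beta_s$ and its representative. Choosing an $\mathbb F_p$-basis of $L_s$ splits $z_s$ into functions $B \to \mathbb F_p$, the coordinates of level $s$. The class $b/\beta_s$ is determined by $b/\beta$ and the coordinates of level at most $s$. So every function $(B/\beta_s)^n \to K$ is a polynomial in these coordinates of its arguments, with coefficients in $K^{\bar B^n}$.

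By \eqref{eq:linear}, each basic operation $f$ satisfies
\[
z_s(f(b_1,\dots,b_h)) = f^L(z_s(b_1),\dots,z_s(b_h)) + c_{f,s}(b_1,\dots,b_h),
\]
where $c_{f,s}$ depends on its arguments only modulo $\beta_{s-1}$. Recursively, give the coordinates of level $s$ an integer weight $w_s \ge 1$ so large that all components of the finitely many $c_{f,s}$ have weighted degree at most $w_s$. By induction on terms, the coordinates of level $s$ of every term operation have weighted degree at most $w_s$. Hence the functions of weighted degree at most $d$ form a clonoid. They are $d$-thin, and for large $d$ they include the given generators.
\end{proof}

The next lemma lets us copy a letter. The multiplicity-freeness in its proof is known, over the complex numbers, from the character theory of quasigroups \cite{JS84}.

\begin{lemma}\label{lem:copy}
For each subalgebra $S$ of $\bar B$, the space $K^S$ has a basis $\mathcal B_S$ with the following property. For every $e \in \mathcal B_S$, some linear combination of the maps
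\[
K^S \to K^{S \times S} = K^S \otimes K^S \colon \varphi \mapsto \varphi \circ g,
\]
with $g$ a binary polynomial operation of $S$, sends $e$ to $e \otimes e$ and all other members of $\mathcal B_S$ to $0$.
\end{lemma}

\begin{proof}
Fix $o \in S$ and put $x \cdot y := \mm(x,o,y)$, an operation with neutral element $o$. We claim that its left and right multiplications are permutations and generate a group $G$ of order prime to $p$. We use induction along a series of $S$ with pattern $\q'$, whose last step is a central congruence $\zeta$. By \eqref{eq:linear}, the multiplications commute with $L(\zeta)$. They permute its orbits by induction, so they are permutations. An element of $G$ that fixes every orbit acts on each as an element of $L(\zeta)$. Such elements therefore form a subgroup of a power of $L(\zeta)$, and the claim follows.

By Maschke's theorem, $K^S = W_1 \oplus \cdots \oplus W_h$ with simple $G$-modules $W_i$. Define an injective linear map by $(\Delta\varphi)(x,y) := \varphi(x \cdot y)$. For every submodule $W$, fixing either argument shows that
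\[
\Delta W \subseteq (W \otimes K^S) \cap (K^S \otimes W) = W \otimes W.
\]
Suppose that $W_i \cong W_{i'}$ with $i \ne i'$, and let $W \subseteq W_i \oplus W_{i'}$ be the graph of an isomorphism. Then $\Delta W \subseteq W_i \otimes W_i + W_{i'} \otimes W_{i'}$ projects to zero in $W_i \otimes W_{i'}$. But this projection is injective on $W \otimes W$, a contradiction.

So the $W_i$ are pairwise non-isomorphic, and the group algebra of $G$ acts on $K^S$ as $\prod_i \operatorname{End}_K(W_i)$. Let $\mathcal B_S$ be a union of bases of the $W_i$. If $e \in \mathcal B_S \cap W_i$, then some $e' \otimes e''$ with $e',e'' \in \mathcal B_S \cap W_i$ occurs in $\Delta e$. Project onto $e$, apply $\Delta$, and then apply the tensor product of the matrix units $e' \mapsto e$ and $e'' \mapsto e$. Up to a non-zero scalar, this composite acts as required. It has the required form because the elements of $G$ are unary polynomial operations.
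\end{proof}

\begin{theorem}\label{thm:acc}
The clonoids contained in a finitely generated clonoid on $B$ satisfy the ACC.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:thin}, it is enough to treat clonoids of $d$-thin functions, for a fixed $d$. In \textsc{Part 1} we set up an ordered basis and a well-preorder as in Remark \ref{rem:leading}. In \textsc{Part 2} we check that $\operatorname{in}(D)$ is upward closed for every such clonoid $D$.

\smallskip
\textsc{Part 1:} Remove one element from each $\beta$-class and call the remaining set $B^\sharp$. Consider the alphabet $\bar B \sqcup B^\sharp$, and call the letters from $B^\sharp$ \evid{marked}. Each letter $a$ has a \evid{value} in $\bar B$ (itself or its class) and an indicator function $\delta_a \in K^B$ (of a class or a point). The $\delta_a$ form a basis of $K^B$. So their tensor products $\delta_{\mathfrak w}$, for the words $\mathfrak w$ of length $n$, form a basis of $K^{B^n}$. Those with at most $d$ marked letters span the $d$-thin functions.

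Let $S_i(\mathfrak w)$ be the subalgebra of $\bar B$ generated by the values of the first $i$ letters, with $S_0(\mathfrak w) := \varnothing$. The \evid{profile} of $\mathfrak w$ is $(|S_1(\mathfrak w)|,\dots,|S_n(\mathfrak w)|)$. A position $i$ is a \evid{pivot} if it is marked or $S_i(\mathfrak w) \ne S_{i-1}(\mathfrak w)$, and is a \evid{hole} otherwise. The \evid{skeleton} of $\mathfrak w$ is obtained by replacing the letters in the holes with blanks.

A skeleton determines the $S_i$, and the words with that skeleton arise by filling each hole $i$ with an arbitrary element of $S_i$. So the span of their $\delta_{\mathfrak w}$ is naturally the tensor product of the spaces $K^{S_i}$ over the holes $i$. This gives a second basis of $K^{B^n}$, whose members we call \evid{monomials}: A monomial is a skeleton in which each hole $i$ is filled with a member of $\mathcal B_{S_i}$. We compare monomials of length $n$ by the first of the following data on which they differ:
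\begin{enumerate}[label=(\alph*)]
\item the set of marked positions, the larger set being the one that contains the maximum of the symmetric difference;
\item the profile, the lexicographically \emph{smaller} profile giving the \emph{larger} monomial;
\item the sequence of pivot letters, in a fixed total order on finite sequences;
\item the sequence of hole letters, lexicographically for fixed orders on the $\mathcal B_S$.
\end{enumerate}
Data (a) and (b) determine the pivots, and (a)--(c) totally order the skeletons of length $n$.

A monomial with at most $d$ marks has at most $d + |\bar B|$ pivots. It is thus described by one of finitely many sequences of pivot letters, together with the word of hole letters following each pivot. Put one monomial below another if their sequences of pivot letters agree and corresponding words of hole letters are related by $\sqsubseteq$. By Lemma \ref{lem:dup}, this is a well-preorder on the monomials with at most $d$ marks.

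\smallskip
\textsc{Part 2:} Let $\varphi \in D_n$ have leading monomial $\mu$. Suppose that the positions $j,\dots,i$ are holes of $\mu$, and let $e$ be the letter at $i$. Let $\mu'$ be obtained by inserting $e$ at a new position $\star$ between $j-1$ and $j$; the old positions keep their names. We must show that $\mu' \in \operatorname{in}(D)$.

The algebra $S := S_i(\mu)$ is generated by the values of $\mu$ at its pivots $k_1,\dots,k_h < j$. So the operator of Lemma \ref{lem:copy} for $e$ has the form $\psi \mapsto \sum_l c_l\,\psi \circ g_l$, where $g_l$ arises from a term $t_l$ by fixing its last $h$ arguments at these values. Define
\[
(\Theta\varphi)(x_1,\dots,x_{j-1},x_\star,x_j,\dots,x_n) := \sum_l c_l\,\varphi\bigl(x_1,\dots,x_{i-1},t_l(x_i,x_\star,x_{k_1},\dots,x_{k_h}),x_{i+1},\dots,x_n\bigr).
\]
Then $\Theta\varphi \in D_{n+1}$. Let $\delta_{\mathfrak w}$ occur in $\varphi$, so that the skeleton of $\mathfrak w$ is at most that of $\mu$, and let $\delta_{\mathfrak w'}$ occur in $\Theta\delta_{\mathfrak w}$.

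Suppose first that $i$ is marked in $\mathfrak w$. As $i$ is not marked in $\mu$, the last position at which the marks of $\mathfrak w$ and $\mu$ differ lies beyond $i$, and it is marked in $\mu$. Since $\mathfrak w'$ agrees with $\mathfrak w$ beyond $i$, its skeleton is below that of $\mu'$ by (a).

Suppose now that $i$ is not marked in $\mathfrak w$. Write $v_k$ for the value of the $k$th letter of $\mathfrak w$, and $\mathfrak w[a,b]$ for the word obtained by putting $a \in \bar B$ at $i$ and $b \in \bar B$ at $\star$. Then
\begin{equation}\label{eq:theta}
\Theta\delta_{\mathfrak w} = \sum_l c_l \sum_{t_l(a,b,v_{k_1},\dots,v_{k_h}) = v_i} \delta_{\mathfrak w[a,b]}.
\end{equation}
So $\mathfrak w'$ has the same marks as $\mathfrak w$. Moreover, $S_k(\mathfrak w') \supseteq S_k(\mathfrak w)$ for every old position $k$, and $S_\star(\mathfrak w') \supseteq S_{j-1}(\mathfrak w)$. Hence the profile of $\mathfrak w'$ is termwise at least the profile of $\mathfrak w$ with its $(j-1)$st entry repeated. Repeating this entry preserves the strict lexicographic order and turns the profile of $\mu$ into that of $\mu'$.

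It follows that the skeleton of $\mathfrak w'$ is below that of $\mu'$, unless $\mathfrak w$ agrees with $\mu$ and $\mathfrak w'$ agrees with $\mu'$ in both (a) and (b). In that case $i$ and $\star$ are holes, so $\mathfrak w'$ has the same pivot letters as $\mathfrak w$. By (c), its skeleton is again below that of $\mu'$, unless $\mathfrak w$ has the skeleton of $\mu$. For such a $\mathfrak w$, the terms of \eqref{eq:theta} with the skeleton of $\mu'$ are exactly those with $a,b \in S$.

Thus, up to terms with lower skeletons, $\Theta\varphi$ is obtained by taking the part of $\varphi$ with the skeleton of $\mu$ and applying the operator of Lemma \ref{lem:copy} to the tensor factor at $i$. This kills the monomials whose $i$th letter is not $e$, and inserts $e$ at $\star$ in the others. The order (d) is preserved, so $\Theta\varphi$ has leading monomial $\mu'$.
\end{proof}

\section{Local rank and linear relations}\label{sec:local}

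Let $\V$ be a nilpotent subvariety of $\V_0$. For $n \ge 1$, let $F_n$ be its free algebra on $x_1,\dots,x_n$, which is finite by Proposition \ref{prop:varieties}(iv). Homomorphisms act on tuples entrywise. A function on $C^k$ \evid{factors through} a congruence of $C$ if it depends only on the classes of its arguments.

\begin{definition}
A function $\varphi \colon F_n^k \to K$ has \evid{rank at most $N$} if it is a sum, of any length, of functions $\psi \circ \sigma$ with $\sigma \colon F_n \to F_N$ a homomorphism and $\psi \colon F_N^k \to K$ arbitrary. It is \evid{$(m,N)$-local} if its \evid{pullback} $\varphi \circ \rho$ has rank at most $N$ for every homomorphism $\rho \colon F_m \to F_n$.
\end{definition}

\begin{remarks}\label{rem:rank}
(1) Both conditions define subspaces and are preserved by pullback. As $F_n$ is a retract of $F_{n+1}$, they persist when $N$ increases or $m$ decreases.

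(2) Let $\alpha$ be a congruence of $F_n$ of index at most $N$. Choose one generator in each class that contains generators, and let $\eta$ be the endomorphism sending each $x_i$ to the generator chosen in its class. Then $\eta$ factors through $F_N$, and $(\eta(a),a) \in \alpha$ for all $a$. So a function that factors through $\alpha$ has rank at most $N$.

(3) By (2), the product of a function of rank at most $N$ and a function that factors through a congruence of index at most $N'$ has rank at most $|F_N|\,N'$.
\end{remarks}

A \evid{stable family} is a sequence of subspaces $M_n \subseteq (K^{F_n^k})^r$, with $k$ and $r$ fixed, that is closed under pullback. It is \evid{bounded} if there is a common bound on the ranks of the components of its members.

\begin{lemma}\label{lem:stable}
The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item A bounded stable family is spanned by the pullbacks of finitely many of its members.
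\item If a linear map between stable families commutes with pullback and has bounded kernel and bounded image, then its domain is bounded.
\item Let $\V' \subseteq \V$ be a subvariety, with free algebras $F'_n$. For all $k$ and $N$ there is $N_1$ such that a function on $(F'_n)^k$ has rank at most $N_1$ relative to $\V'$ whenever its lift to $F_n^k$ has rank at most $N$. Conversely, lifting does not increase rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A word $\mathfrak u \in F_N^n$ defines a homomorphism $\sigma_{\mathfrak u} \colon F_n \to F_N$. The rule $\mathfrak u \otimes \psi \mapsto \psi \circ \sigma_{\mathfrak u}$ maps $K[F_N^n] \otimes (K^{F_N^k})^r$ onto the $r$-tuples of functions of rank at most $N$. It turns $\mathfrak u \mapsto \mathfrak u \circ \pi$ into pullback along $x_i \mapsto x_{\pi(i)}$. By Proposition \ref{prop:words}, the preimage of the family is finitely generated under these maps.

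(ii) Apply (i) to the image and lift the finitely many generators. The pullbacks of these lifts have bounded rank, and together with the kernel they span the domain.

(iii) Apply (i) to the family of all lifted functions of rank at most $N$. The converse holds because homomorphisms $F'_n \to F'_N$ lift to homomorphisms $F_n \to F_N$.
\end{proof}

\begin{lemma}\label{lem:moore}
For all $l$ and $N$ there is $m$ with the following property. Let $g$ be a function on $F_n^l$, with values in any set. If $g \circ \rho$ factors through a congruence of index at most $N$ for every $\rho \colon F_m \to F_n$, then so does $g$.
\end{lemma}

\begin{proof}
Write $a \equiv_0 b$ if replacing $a$ by $b$ in one argument never changes the value of $g$. Write $a \equiv_{i+1} b$ if $a \equiv_i b$ and $\tau(a) \equiv_i \tau(b)$ for every map $\tau$ obtained by fixing all but one argument of a basic operation.

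Suppose that $N+1$ elements are pairwise inequivalent under $\equiv_N$. Each pair is told apart by $g$ after at most $N$ maps $\tau$. The number of parameters involved is bounded in terms of $l$, $N$, and the signature. For $m$ large, some $\rho$ therefore sends generators of $F_m$ onto these elements and parameters. Two of the $N+1$ preimages are congruent modulo a congruence through which $g \circ \rho$ factors, a contradiction.

So $\equiv_N$ has at most $N$ classes, and $\equiv_i$ equals $\equiv_{i+1}$ for some $i < N$. This relation is the required congruence.
\end{proof}

The next theorem is a linear version of Lemma \ref{lem:moore}. It needs no assumption on $p$-length.

\begin{theorem}\label{thm:local}
For all $k$ and $N$ there are $m$ and $N'$ such that, for every $n$, each $(m,N)$-local function on $F_n^k$ has rank at most $N'$.
\end{theorem}

\begin{proof}
We use induction on a bound $c$ for the class of $\V$, the case $c = 0$ being trivial. Put $\V' := \V \cap \Nil(0^{\ast(c-1)})$ and $\theta_n := \theta_{\V'}(F_n)$. This congruence is central, so $G_n := L(\theta_n)^k$ acts freely on $F_n^k$. Write $G_n = P_n \oplus H_n$, where $P_n$ is a $p$-group and $p \nmid |H_n|$.

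For $\omega \in G_l$ and $\mathbf a \in F_n^l$, let $\omega(\mathbf a) \in G_n$ be the image of $\omega$ under the map induced by $x_i \mapsto a_i$. Note that $\sigma_*(\omega(\mathbf a)) = \omega(\sigma\mathbf a)$ for homomorphisms $\sigma$ between free algebras. By Proposition \ref{prop:varieties}(ii), we can fix $l$ so that these elements generate $G_n$ for all $n$. Those with $\omega \in P_l$ then generate $P_n$, and those with $\omega \in H_l$ generate $H_n$.

We treat $H_n$-invariant functions in \textsc{Part 1} and reduce to them in \textsc{Part 2}. All constants are independent of $n$.

\smallskip
\textsc{Part 1:} Put $(\partial_z\varphi)(\mathbf y) := \varphi(z + \mathbf y) - \varphi(\mathbf y)$ for $z \in G_n$. For $\boldsymbol\omega \in P_l^j$, define a function on $F_n^{jl+k}$ by
\[
(T_{\boldsymbol\omega}\varphi)(\mathbf a_1,\dots,\mathbf a_j,\mathbf y) := (\partial_{\omega_1(\mathbf a_1)} \cdots \partial_{\omega_j(\mathbf a_j)}\varphi)(\mathbf y).
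\]
The operator $T_{\boldsymbol\omega}$ commutes with pullback, so it preserves rank bounds and locality. Let $M^j$ be the stable family of $H_n$-invariant, $(m,N)$-local functions killed by all $T_{\boldsymbol\omega}$ with $\boldsymbol\omega \in P_l^j$. Its members are killed by every product of $j$ operators $\partial_z$ with $z \in G_n$, because the augmentation ideal of a group algebra is generated by the elements $z - 1$ with $z$ in a generating set.

We have $0 = M^0 \subseteq M^1 \subseteq \cdots$. Choose $e$ such that the $e$th power of the augmentation ideal of $K[P_N]$ is zero. For $\boldsymbol\omega \in P_l^e$, the operator $T_{\boldsymbol\omega}$ kills all functions on $F_N^k$, hence all functions of rank at most $N$. If $m \ge el + k$, it kills all $(m,N)$-local functions, as any $el+k$ elements of $F_n$ lie in an image of $F_m$. So it suffices to show that $M^e$ is bounded for $m$ large.

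Assume first that $c = 1$. For $i \in \llb 2,n\rrb$, let $\varepsilon_i$ be pullback along the endomorphism that sends $x_i$ to $x_1$ and fixes the other generators. These operators commute. Since $\theta_n$ is the full congruence, \eqref{eq:linear} gives, for each $\mathbf y \in F_n^k$, elements $z_2,\dots,z_n \in G_n$ such that replacing $x_i$ by $x_1$ for all $i \in I$ takes $\mathbf y$ to $\sum_{i \in I} z_i + \mathbf y$. Hence $\prod_{i \in I}(1 - \varepsilon_i)$ kills $M^e$ when $|I| \ge e$. For $\varphi \in M^e$ we thus have
\[
\varphi = \sum_{I \subseteq \llb 2,n\rrb,\ |I| < e}\ \prod_{i \notin I}\varepsilon_i \prod_{i \in I}(1 - \varepsilon_i)\,\varphi,
\]
and each summand has rank at most $e$.

Now let $c \ge 2$. Then $\omega(\mathbf a)$ depends on $\mathbf a$ only modulo $\theta_n$. Indeed, each entry of $\omega$ has the form $s - t$ for an identity $s \approx t$ of $\V'$. The abelian algebra $L(\theta_n)$ lies in $\V'$, so $s^L = t^L$, and the assertion follows from \eqref{eq:linear}.

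Let $j < e$, $\varphi \in M^{j+1}$, and $\boldsymbol\omega \in P_l^j$. The function $T_{\boldsymbol\omega}\varphi$ is $G_n$-invariant in $\mathbf y$, so by the last paragraph it factors through $\theta_n$. By Lemma \ref{lem:stable}(iii), the induced function on $(F_n/\theta_n)^{jl+k}$ is $(m,N_1)$-local relative to $\V'$, with $N_1$ independent of $m$. By the inductive hypothesis, for $m$ large the map $(T_{\boldsymbol\omega})_{\boldsymbol\omega \in P_l^j}$ has bounded image on $M^{j+1}$, for each $j < e$. Its kernel is $M^j$. So Lemma \ref{lem:stable}(ii) shows successively that $M^1,\dots,M^e$ are bounded.

\smallskip
\textsc{Part 2:} Let $\varphi$ be any $(m,N)$-local function. Each translate $\mathbf y \mapsto \varphi(z + \mathbf y)$ with $z \in G_n$ is $(m-2k,N)$-local. To see this, write $z + \mathbf y = (\mm(a_i,b_i,y_i))_i$, and extend a given $\rho \colon F_{m-2k} \to F_n$ to $\tilde\rho \colon F_m \to F_n$ by sending new generators $u_i,v_i$ to $a_i,b_i$. If $\varphi \circ \tilde\rho = \sum \psi \circ \sigma$, then the pullback of the translate is $\mathbf y \mapsto \sum \psi\bigl((\mm(\sigma u_i,\sigma v_i,\sigma y_i))_i\bigr)$, which has rank at most $N$.

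As $p \nmid |H_n|$, the function $\varphi$ is a sum of eigenfunctions of $H_n$, each a linear combination of translates of $\varphi$. So we may assume that $\varphi$ is non-zero and $(m-2k,N)$-local, and that $\varphi(z + \mathbf y) = \chi(z)\varphi(\mathbf y)$ for a character $\chi \colon H_n \to K^\times$. Put
\[
g(\mathbf a) := \bigl(\chi(\omega(\mathbf a))\bigr)_{\omega \in H_l} \qquad (\mathbf a \in F_n^l).
\]

Given $\rho \colon F_{m-3k} \to F_n$, extend it to $\tilde\rho \colon F_{m-2k} \to F_n$ with $\varphi \circ \tilde\rho \ne 0$. This pullback is an eigenfunction for $\chi \circ \tilde\rho_*$ and is a sum of functions $\psi \circ \sigma$ with $\sigma \colon F_{m-2k} \to F_N$. Projecting the summands onto the eigenspace by averaging, we find a non-zero eigenfunction for $\chi \circ \tilde\rho_*$ of the form $\psi' \circ \sigma$. So $\chi \circ \tilde\rho_*$ is trivial on $H_{m-2k} \cap \ker\sigma_*$, and $g \circ \tilde\rho$ factors through $\ker\sigma$. Hence $g \circ \rho$ factors through a congruence of index at most $N_2 := |F_N|$. For $m$ large, Lemma \ref{lem:moore} shows that $g$ does too.

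Take $\eta$ as in Remark \ref{rem:rank}(2) for this congruence. Then $g \circ \eta = g$, and therefore $\chi \circ \eta_* = \chi$. Since $H_n$ acts freely, there is a nowhere vanishing $\chi$-eigenfunction $h_0$ on $F_n^k$. Then $h := h_0 \circ \eta$ is another one, and it factors through a congruence of index at most $|F_{N_2}|$.

The quotient $\varphi/h$ is $H_n$-invariant, and by Remark \ref{rem:rank}(3) it is $(m-2k,N_3)$-local with $N_3 := |F_N|\,|F_{N_2}|$. For $m$ large, its rank is bounded by \textsc{Part 1}. By Remark \ref{rem:rank}(3) again, so is the rank of $\varphi$.
\end{proof}

We now combine Theorems \ref{thm:acc} and \ref{thm:local}. Let $B \in \V$, and let $f_1,\dots,f_r$ be functions from $B^k$ to a finite-dimensional $\mathbb F_p$-space. A \evid{relation in $n$ variables} is a formal sum $\sum c_{j,\mathbf t}\,[j,\mathbf t]$, taken over $j \in \llb 1,r\rrb$ and $\mathbf t \in F_n^k$ with coefficients in $\mathbb F_p$, such that $\sum c_{j,\mathbf t}\,f_j(\sigma\mathbf t) = 0$ for every homomorphism $\sigma \colon F_n \to B$. Homomorphisms $F_m \to F_n$ take relations to relations.

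\begin{theorem}\label{thm:relations}
If $B$ is finite and $p$-closed, then there is $m$ such that every relation is a linear combination of images of relations in $m$ variables.
\end{theorem}

\begin{proof}
The assertion is unaffected by extending scalars to $K$. Put $E_n := K[\llb 1,r\rrb \times F_n^k]$. By a \emph{submodule} of $E$ we mean a sequence of subspaces preserved by all homomorphisms between free algebras. Since $F_n$ is a retract of $F_{n+1}$, it suffices to show that the submodule $J$ of relations is finitely generated.

Let $\q$ be a pattern showing that $B$ is $p$-closed. The map from $E$ onto its counterpart for $\V \cap \Nil(\q)$ has its kernel inside $J$. This kernel is spanned by the differences $[j,\mathbf t] - [j,\mathbf t']$ in which $\mathbf t$ and $\mathbf t'$ differ in one entry, by an instance of one of the identities of Proposition \ref{prop:varieties}(iii) for $\U = \Nil(\q)$. So it is finitely generated, and we may assume that $\V \subseteq \Nil(\q)$. Every $F_n$ is then $p$-closed.

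Identify the dual of $E_n$ with $(K^{F_n^k})^r$. The annihilator of $J_n$ is spanned by tuples of functions that factor through homomorphisms $F_n \to B$. So the components of its members have rank at most $N := |B|$. Take $m$ and $N'$ from Theorem \ref{thm:local}, and let $J'$ be the submodule generated by $J_m$. A functional that annihilates $J'_n$ has $(m,N)$-local components, which thus have rank at most $N'$. It follows that $J'$ contains the submodule $J''$ given by
\[
J''_n := \{v \in E_n : \sigma(v) = 0 \text{ for all } \sigma \colon F_n \to F_{N'}\}.
\]

Put $B' := F_{N'}$. The map $v \mapsto (\sigma \mapsto \sigma(v))$ embeds $E_n/J''_n$ into the space of functions $(B')^n \to E_{N'}$, compatibly with substitution of terms. Since $E$ is generated by $E_k$, taking coordinates in $E_{N'}$ embeds $E/J''$ into a finite direct sum of finitely generated clonoids on $B'$. By Theorem \ref{thm:acc}, the submodules containing $J''$ satisfy the ACC. Hence $J/J'$ is finitely generated, and so is $J$.
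\end{proof}

\section{Back to the finite basis problem}\label{sec:back}

We can now prove the results announced in the introduction, starting with the positive ones. Recall that all signatures are finite.

\begin{theorem}\label{thm:main}
A finite nilpotent Mal'cev algebra that has $p$-length at most one for every prime $p$ is finitely based.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra, and choose $\V_0$ containing it. We use induction on $|A|$, the case $|A| = 1$ being trivial. Take a non-trivial central congruence $\zeta$ such that $L(\zeta)$ has prime exponent $p$. By Example \ref{exa:length}(1) and induction, the variety $\U$ generated by $A/\zeta$ is finitely based. So $\V := \U^{[p]}$ is a finitely based nilpotent variety containing $A$.

Let $F_n$ be the free algebras of $\V$, and put $Z_n := L(\theta_\U(F_n))$. By Proposition \ref{prop:varieties}(ii), there is $k$ such that each $\mathbb F_p$-space $Z_n$ is spanned by the images $\omega(\mathbf t)$ of the elements $\omega \in Z_k$ under the substitutions $\mathbf t \in F_n^k$. Put
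\[
I_n := \{u \in Z_n : \sigma_*(u) = 0 \text{ in } L(\zeta) \text{ for all } \sigma \colon F_n \to A\}.
\]
For $s,s' \in F_n$, the identity $s \approx s'$ holds in $A$ exactly when $s = u + s'$ for some $u \in I_n$.

Choose a series of $A$ with pattern $\q' \ast p^{\ast j} \ast \q''$ as in Definition \ref{def:pattern}(2). Let $\pi \colon A \to B$ be the quotient by the term at which $\q''$ begins, so that $B$ is $p$-closed. The map $\pi_*$, from $L(\zeta)$ to the group of the centre of $B$, is injective. Indeed, $\pi$ is a composite of quotients by central congruences whose groups have order prime to $p$, and none of these kills an element of order $p$. Also, every homomorphism $F_n \to B$ lifts to $A$. Hence $I_n$ consists of the $u \in Z_n$ killed by all homomorphisms $F_n \to B$.

For $\omega \in Z_k$, let $f_\omega \colon B^k \to \pi_*L(\zeta)$ send $\mathbf b$ to the image of $\omega$ under $x_i \mapsto b_i$. Then $\sum c_{\omega,\mathbf t}\,\omega(\mathbf t)$ lies in $I_n$ if and only if $\sum c_{\omega,\mathbf t}\,[\omega,\mathbf t]$ is a relation among the $f_\omega$. By Theorem \ref{thm:relations}, there is $m$ such that every $I_n$ is spanned by the elements $\rho_*(u)$ with $u \in I_m$ and $\rho \colon F_m \to F_n$.

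Write each $u \in I_m$ as $s_u - s'_u$ with $s_u,s'_u \in F_m$. The finitely many identities $s_u \approx s'_u$ hold in $A$. They imply $\rho_*(u) + y \approx y$ for all $y \in F_n$, since the left-hand side is $\mm(\rho s_u,\rho s'_u,y)$. Together with a finite basis of $\V$, they therefore imply every identity of $A$.
\end{proof}

By Examples \ref{exa:length}, Theorem \ref{thm:main} contains the theorem of Vaughan-Lee, Freese, and McKenzie on products of algebras of prime power order. It also gives the next statement, which includes the finite basis theorem of \cite{Ma24}.

\begin{corollary}\label{cor:class-two}
Every finite Mal'cev algebra of nilpotency class at most two is finitely based, and so is every nilpotent Mal'cev algebra of squarefree order.
\end{corollary}

For the next corollary we use a theorem of Aichinger and Mayr \cite{AM16}: Every subvariety of the variety generated by a finite Mal'cev algebra is itself generated by a finite algebra.

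\begin{corollary}\label{cor:cross}
The variety generated by an algebra as in Theorem \ref{thm:main} has finitely many subvarieties, and all of them are finitely based.
\end{corollary}

\begin{proof}
Each subvariety is generated by a finite algebra, so it is finitely based by Example \ref{exa:length}(1) and Theorem \ref{thm:main}. Suppose that there are infinitely many. As the free algebras of finite rank are finite, a diagonal argument gives distinct subvarieties $\W_1,\W_2,\dots$ and a subvariety $\W$ such that, for each $n$, almost all $\W_i$ have the same identities in $n$ variables as $\W$. Then $\W_i \subseteq \W$ for large $i$, because $\W$ is finitely based. Also $\W \subseteq \W_i$ for large $i$, because $\W$ is generated by a finite algebra. This is a contradiction.
\end{proof}

We finish with the counterexamples, whose verification is independent of the preceding results.

\begin{theorem}\label{thm:loop}
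For all distinct primes $p$ and $q$, there is a finite loop with pattern $p \ast q \ast p$ that is not finitely based. For $(p,q) = (3,2)$, there is one of order $36$.
\end{theorem}

\begin{proof}
Let $X$ be a finite $\mathbb F_p$-space with two distinct non-zero elements $a$ and $b$. Let $\mathbb F$ be a finite field of characteristic $p$ with an element $\omega$ of multiplicative order $q$. Write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement, and put $\gamma(x,x') := [x = a][x' = b]$. Define a product on $Q := X \times \mathbb Z_q \times \mathbb Z_q \times \mathbb F$ by
\begin{multline*}
(x,y,w,z)(x',y',w',z') := \\
\bigl(x + x',\ y + y' + \gamma(x,x'),\ w + w' + \gamma(x,x'),\ z + z' + (\omega^y - \omega^w)[x' = a]\bigr).
\end{multline*}
Zero is neutral, and both divisions can be carried out uniquely, one coordinate at a time. So $Q$ is a loop. It is built from $X$ by central extensions with groups $\mathbb Z_q^2$ and $\mathbb F$, so it has pattern $p \ast q \ast p$. With $X = \mathbb F = \mathbb F_3$ and $\omega = -1$, its order is $36$.

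Put $c(u,v) := (uv)/(vu)$, and let $s_n$ be the left-normed product of $c(u_1,v),\dots,c(u_n,v)$. If $u$ and $v$ have first coordinates $x$ and $x'$, then $c(u,v)$ has first coordinate $0$, and both of its middle coordinates equal $\gamma(x,x') - \gamma(x',x)$. So every value of $s_n$ has the form $(0,y,y,z)$. Such an element commutes with all of $Q$. Hence $Q$ satisfies
\begin{equation}\label{eq:law}
s_n(u_1,\dots,u_n,v) \cdot v' \approx v' \cdot s_n(u_1,\dots,u_n,v).
\end{equation}
It now suffices to find, for each $n$, a loop that satisfies all identities of $Q$ in fewer than $n$ variables but violates \eqref{eq:law}.

Let $R$ be the loop on $X \times \mathbb Z_q \times \mathbb F$ with product
\[
(x,y,z)(x',y',z') := \bigl(x + x',\ y + y' + \gamma(x,x'),\ z + z' + (\omega^y - 1)[x' = a]\bigr).
\]
The pairs of elements of $R$ with equal first coordinates form a subloop of $R \times R$, and
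\begin{equation}\label{eq:difference}
\bigl((x,y,z),(x,w,z')\bigr) \mapsto (x,y,w,z - z')
\end{equation}
is a homomorphism from it onto $Q$. Let $t \approx t'$ be an identity of $Q$ in $m$ variables. The first two coordinates define a common quotient of $Q$ and $R$, so the values of $t$ and $t'$ in $R$ can differ only in the last coordinate. By \eqref{eq:difference}, this difference depends only on the first coordinates of the arguments. Denote it by $g \colon X^m \to \mathbb F$.

Let $\tilde R_n$ be the loop of all maps $(x,y,z) \colon \mathbb F_p^n \to R$ whose first coordinate $x$ is an affine map, under pointwise operations. Let $R_n$ be its quotient by the central subloop of all $(0,0,z)$ with $\sum_\xi z(\xi) = 0$. The elements of $R_n$ are then described by the triples $(x,y,\sum_\xi z(\xi))$. On arguments with first coordinates $x_1,\dots,x_m$, the values of $t$ and $t'$ in $R_n$ differ only in the last coordinate, by
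\[
\sum_{\xi \in \mathbb F_p^n} g\bigl(x_1(\xi),\dots,x_m(\xi)\bigr).
\]
If $n > m \dim X$, then every fibre of the affine map $(x_1,\dots,x_m)$ has size divisible by $p$, and the sum is zero. So, for each $m$, the loop $R_n$ satisfies all identities of $Q$ in $m$ variables once $n > m \dim X$.On the other hand, take $u_i := (\xi \mapsto \xi_i a,0,0)$, $v := (b,0,0)$, and $v' := (a,0,0)$ in $R_n$, where $a$ and $b$ stand for constant maps. Then $s_n$ has first coordinate $0$ and second coordinate $y(\xi) = \sum_i [\xi_i = 1]$. The last coordinates of the two sides of \eqref{eq:law} differ by
\[
\sum_{\xi \in \mathbb F_p^n} \bigl(\omega^{y(\xi)} - 1\bigr) = (\omega + p - 1)^n - p^n = (\omega - 1)^n \ne 0.
\]
Thus, for every $m$, some $R_n$ satisfies all identities of $Q$ in $m$ variables and fails an identity of $Q$. Although this asks $n > m \dim X$ rather than $n > m$, it is all that is needed: No finite set of identities of $Q$ is a basis.
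\end{proof}

By Corollary \ref{cor:class-two}, these loops have class exactly three. Together, Theorems \ref{thm:main} and \ref{thm:loop} settle the problem for every pattern of primes.

\begin{corollary}\label{cor:patterns}
The following are equivalent for a word $\q$ of primes:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every finite Mal'cev algebra with pattern $\q$ is finitely based.
\item Every finite loop with pattern $\q$ is finitely based.
\item No scattered subword of $\q$ has the form $p \ast q \ast p$ with $p \ne q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{thm:loop} and Example \ref{exa:length}(1). Under (c), the occurrences of each prime in $\q$ are consecutive, so (a) follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Corollary \ref{cor:patterns} classifies patterns. It does not decide which individual algebras outside the scope of Theorem \ref{thm:main} are finitely based. Nor does our proof of that theorem give an explicit bound on the number of variables in a basis.
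\end{remark}

\end{document}
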